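\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Citation}[theorem]{Citation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pinf}{\partial_\infty}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}

\title[$\Sigma$-invariants of $S$-arithmetic Borel groups]{A short computation of the $\Sigma$-invariants of $S$-arithmetic Borel groups}
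\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal{B}$ be a Borel subgroup of a Chevalley group.
We give a short proof of Schesler's theorem on the $\Sigma$-invariants of $\mathcal{B}(\Z[1/N])$.
The proof needs no assumption on the root system or on the prime factors of $N$, so it also establishes the general formula conjectured by Witzel.
Instead of studying links in the Bruhat--Tits building, we push discs along geodesic rays towards the building at infinity, adapting a method that Young and Leuzinger--Young developed for horospheres.
\end{abstract}

\maketitle

\section*{Introduction}

The finiteness properties $F_k$ extend finite generation ($k=1$) and finite presentability ($k=2$) to higher dimensions: type $F_k$ asks for a classifying space that has only finitely many cells of dimension at most $k$.
Solvable linear groups already distinguish all of these properties.
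Indeed, by results of Bieri~\cite{Bie80} and Abels--Brown~\cite{AB87}, Abels' group of upper triangular matrices $(a_{ij})\in\GL_n(\Z[1/p])$ with $a_{11}=a_{nn}=1$ is of type $F_{n-2}$ but not of type $F_{n-1}$.
We are concerned with the general pattern behind this example.

Let $\mathcal{G}$ be a Chevalley group over $\Q$ with root system $\Phi$, let $\Delta\subseteq\Phi$ be a set of simple roots, and let $\mathcal{B}=\mathcal{U}\rtimes\mathcal{T}$ be the associated Borel subgroup.
For a finite set $S$ of primes with product $N$, put $\OS=\Z[1/N]$ and $\Gamma=\mathcal{B}(\OS)$.
Each pair $(\alpha,p)\in\Delta\times S$ defines a character
\[
\chi_{\alpha,p}\colon\Gamma\to\R,\qquad ut\mapsto v_p(\alpha(t))\qquad(u\in\mathcal{U},\ t\in\mathcal{T}),
\]
where $v_p$ is the $p$-adic valuation.\footnote{For $\SL_n$ these are the maps $(a_{ij})\mapsto v_p(a_{ii}/a_{i+1,i+1})$. Our sign is the one used in the general theorem in the last section of~\cite{Sch23}. The introduction of its arXiv version uses the opposite sign.}
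Let $C^{(k)}$ be the set of linear combinations with positive coefficients of at least one and at most $k$ of the $\chi_{\alpha,p}$, and let $C^{(\infty)}=\bigcup_k C^{(k)}$.

\begin{introtheorem}\label{thm:subgroups}
Let $k\in\N\cup\{\infty\}$.
A group $H$ with $\mathcal{U}(\OS)\le H\le\Gamma$ is of type $F_k$ if and only if no character in $C^{(k)}$ vanishes on $H$.
\end{introtheorem}

\subsection*{$\Sigma$-invariants}

Theorem~\ref{thm:subgroups} follows from a computation of the invariants $\Sigma^k(\Gamma)$ of Bieri and Renz~\cite{BR88,Ren88}, which are subsets of the character sphere $S(\Gamma)$.

\begin{introtheorem}\label{thm:main}
For every root system $\Phi$, every finite set of primes $S$, and every $k\in\N\cup\{\infty\}$ we have
\[
\Sigma^k(\Gamma)=S(\Gamma)\setminus\{[\chi]\mid\chi\in C^{(k)}\}.
\]
\end{introtheorem}

The main theorem of Schesler~\cite{Sch23} consists of three parts of this statement: the case $k=\infty$, the inclusion ``$\subseteq$'' for all $k$, and equality for all $k$ under an additional hypothesis.
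The hypothesis is that $\Phi$ has type $A_{n+1}$ and $p\ge2^n$ for all $p\in S$, or that $\Phi$ has type $C_{n+1}$ or $D_{n+1}$ and $p\ge 2^{2n+1}$ for all $p\in S$.
The unrestricted formula is stated at the end of~\cite{Sch23} as a conjecture of Witzel.
Over function fields, upper and lower bounds for the $\Sigma$-invariants had been found earlier by Bux~\cite{Bux04}.

\subsection*{Euclidean buildings}

As in~\cite{Bux04,Sch23}, we let $\Gamma$ act on a product $X$ of Bruhat--Tits buildings.
A character then corresponds to a height function $h$ on $X$, the composition of the retraction from a chamber $\sigma$ at infinity with a linear form.
The task is to determine the essential connectivity of the superlevel sets of $h$.
For Busemann functions this is the work of Bux and Wortman~\cite{BW11}.

Schesler treats general $h$ by filtering subcomplexes of an apartment chamber by chamber and lifting these filtrations to $X$.
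The relative links are opposition complexes in finite spherical buildings.
Their connectivity comes from a theorem of Abramenko~\cite{Abr96}, which is the source of the restrictions on $\Phi$ and $S$.

We use neither filtrations nor links, and we do not need Abramenko's theorem.
In the essential case, $h$ grows linearly along every ray that ends in a chamber opposite to $\sigma$.
We choose such a ray continuously for each point of the codimension-one skeleton of $X$, and push discs upwards along these rays.
The choice is made in the building at infinity, which is defined over the fields $\Q_p$ and not over their residue fields.
There the required connectivity follows from the openness and density of the big Bruhat cell.

This way of choosing rays is due to Young~\cite[Section~4]{You14}, who used it for horospheres in Euclidean buildings.
Our Lemma~\ref{lem:sandwich} is a $p$-adic version of the argument of Leuzinger and Young for symmetric spaces~\cite[Sections~3.3 and~3.4]{LY17}, from whom we also take the word \emph{shadow}.
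K\"ohl~\cite{Koe26} has recently applied Young's method to finiteness properties of semisimple $S$-arithmetic groups.
What we add is the observation that the method does not require $h$ to be a Busemann function, together with a short reduction to the essential case.
The strategy of such a reduction is Schesler's, and a reduction to rank one occurs in~\cite{Bux04}.
We carry it out in root coordinates, which replaces the geometric construction of parabolic buildings in~\cite{Sch23}.
Unlike~\cite{Sch23}, we do not consider abstract Euclidean buildings, since Theorem~\ref{thm:main} does not need them.

\subsection*{Organization of the paper}

Sections~\ref{sec:sigma} and~\ref{sec:buildings} state the standard facts on $\Sigma$-invariants and buildings that we use.
The essential case is treated in Sections~\ref{sec:positive} and~\ref{sec:negative}, and general height functions in Section~\ref{sec:geometric}.
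Theorems~\ref{thm:subgroups} and~\ref{thm:main} are deduced in Section~\ref{sec:final}.
No result of~\cite{Sch23}, \cite{You14} or~\cite{LY17} is assumed.

\section{Background on $\Sigma$-invariants}\label{sec:sigma}

For a finitely generated group $\Gamma$, the sphere $S(\Gamma)$ consists of the classes $[\chi]$ of non-zero homomorphisms $\chi\colon\Gamma\to\R$ modulo positive scalars.

\begin{definition}
Let $h\colon X\to\R$ be a continuous function on a space $X$, and write $X_{h\ge r}=h^{-1}([r,\infty))$.
We call $(X,h)$ \emph{essentially $n$-connected} if for every $r\in\R$ there is an $s\le r$ such that every map $\Sph^j\to X_{h\ge r}$ with $0\le j\le n$ is null-homotopic in $X_{h\ge s}$.
For $n=-1$ we impose no condition.
\end{definition}

The following criterion may serve as the definition of $\Sigma^k(\Gamma)$.
As usual, $\Sigma^\infty(\Gamma)=\bigcap_k\Sigma^k(\Gamma)$.

\begin{Citation}[{\cite{Bro87}, \cite[Theorem~12.1]{BG03}}]\label{cit:criterion}
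Let $\Gamma$ act cellularly and cocompactly on a contractible cell complex $X$.
Suppose that the stabilizer of each cell fixes it pointwise and is of type $F_\infty$.
Then $\Gamma$ is of type $F_\infty$.
If $\chi\ne0$ is a character and $h\colon X\to\R$ is continuous with $h(\gamma x)=h(x)+\chi(\gamma)$ for all $\gamma$ and $x$, then $[\chi]\in\Sigma^k(\Gamma)$ if and only if $(X,h)$ is essentially $(k-1)$-connected.
\end{Citation}

\begin{Citation}[{\cite[Satz~C]{Ren88}}]\label{cit:renz}
If $\Gamma$ is of type $F_k$, then a subgroup $H\ge[\Gamma,\Gamma]$ is of type $F_k$ if and only if $\Sigma^k(\Gamma)$ contains every $[\chi]\in S(\Gamma)$ with $\chi(H)=0$.
\end{Citation}

\section{Background on buildings}\label{sec:buildings}

For each $p\in S$, let $G_p$ be the group of $\Q_p$-points of a split semisimple group, with root subgroups $x_\beta(\Q_p)$ parametrized by means of a Chevalley basis.
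The root system may depend on $p$ and may be empty; this will allow us to pass to Levi subgroups.
Put $G=\prod_{p\in S}G_p$, and let $\Psi$ be the disjoint union of the root systems.
Fix simple roots $\Pi\subseteq\Psi$, with positive roots $\Psi^+$ and Borel subgroup $B=U\rtimes T\le G$.
We assume that $d=|\Pi|\ge1$, and we write $v$ for the valuation of each $\Q_p$.

For any fixed order on $\Psi^+$, every $u\in U$ has a unique expression
\[
u=\prod_{\beta\in\Psi^+}x_\beta(z_\beta),
\]
and the coordinates $z_\beta$ identify $U$ homeomorphically with a product of $p$-adic fields.

Let $X$ be the product of the Bruhat--Tits buildings of the $G_p$.
Cells and chambers are understood to be closed.
The following facts are standard; see~\cite[\S\S6--7]{BT72}, \cite[\S\S1--3]{Tit79} and~\cite[Chapter~11]{AB08}.

\begin{Citation}\label{cit:building}
The building $X$ has the following properties.
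\begin{enumerate}
\item[(X1)] It is a locally finite polysimplicial complex of dimension $d$ with a complete $\mathrm{CAT}(0)$-metric, on which $G$ acts by cellular isometries.
The standard apartment $A$ is a Euclidean vector space, $\Pi$ is a basis of its dual, and its walls are the sets $\beta^{-1}(n)$ with $\beta\in\Psi$ and $n\in\Z$.
\item[(X2)] Each $t\in T$ acts on $A$ as the translation with $\beta(ta)=\beta(a)+v(\beta(t))$ for all $\beta\in\Psi$.
An element $\prod x_\beta(z_\beta)\in U$ fixes $a\in A$ if and only if $v(z_\beta)\ge\beta(a)$ for all $\beta\in\Psi^+$.
\item[(X3)] Every $U$-orbit meets $A$ in exactly one point.
The resulting retraction $\rho\colon X\to A$, $ua\mapsto a$, is $1$-Lipschitz.
\item[(X4)] For every apartment $A'$ and every $x\in A'$ there is a continuous retraction $X\to A'$ that preserves distances from $x$.
\item[(X5)] The boundary $\pinf X$ is the spherical building of $G$ and has dimension $d-1$.
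Its set of chambers is $G/B$, where $B$ is the stabilizer of the chamber $\sigma=\pinf\{a\in A\mid\alpha(a)\le0\text{ for all }\alpha\in\Pi\}$.
\end{enumerate}
\end{Citation}

Let $\tau$ be the chamber of $\pinf A$ opposite to $\sigma$.
The chambers opposite to $\sigma$ form the big Bruhat cell $\Omega=\{u\tau\mid u\in U\}$.
In the $p$-adic topology, $\Omega$ is open and dense in $G/B$, and $u\mapsto u\tau$ is a homeomorphism $U\to\Omega$.
This topology will only be used for sets of chambers.
Subcomplexes of $\pinf X$ carry their CW-topology.

For $x\in X$ and $\xi\in\pinf X$, let $[x,\xi)$ be the unit speed ray from $x$ to $\xi$.
The point $[x,\xi)(R)$ depends continuously on $(x,\xi,R)$; this holds for the cone topology on $\pinf X$, and hence for the finer CW-topology.
Moreover, by convexity of the metric (see~\cite[II.2 and II.8]{BH99}),
\begin{equation}\label{eq:rays}
\dist\bigl([x,\xi)(R),[y,\xi)(R)\bigr)\le\dist(x,y).
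\end{equation}

We identify $A$ with $\R^\Pi$ by taking the simple roots as coordinates.
We order $A$ coordinatewise and put $\one=(1,\dots,1)$.
Let $U_a$ be the stabilizer of $a\in A$ in $U$.
By (X2), the groups $U_a$ are compact and open, they form a neighborhood basis of $1\in U$, every compact subset of $U$ lies in one of them, and $U_a\subseteq U_b$ whenever $b\le a$.
By (X3), for $u,u'\in U$ and $a,a'\in A$,
\begin{equation}\label{eq:gluing}
ua=u'a'\iff a=a'\text{ and }u^{-1}u'\in U_a.
\end{equation}
Hence, for $x=ua\in X$ and $e\in A$ with $e\ge0$, the point
\[
x-e:=u(a-e)
\]
is well defined.
Every compact subset of $X$ is covered by finitely many of the apartments $uA$, so continuity can be checked on these apartments.
In particular, $(x,R)\mapsto x-Re$ is continuous on $X\times[0,\infty)$.

\begin{definition}
A \emph{height function} on $X$ is a non-zero function of the form $h=\sum_{\alpha\in\Pi}\lambda_\alpha\,\alpha\circ\rho$ with $\lambda_\alpha\in\R$.
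It is \emph{positive} if $\lambda_\alpha>0$ for all $\alpha\in\Pi$.
\end{definition}

Since $T$ normalizes $U$, all $u\in U$, $t\in T$ and $x\in X$ satisfy
\begin{equation}\label{eq:equivariance}
\rho(utx)=t\rho(x)\qquad\text{and}\qquad h(utx)=h(x)+\sum_{\alpha\in\Pi}\lambda_\alpha v(\alpha(t)).
\end{equation}

\section{The positive direction in top dimension}\label{sec:positive}

\subsection{Shadows}

\begin{definition}
The \emph{shadow} $\Sh(x)\subseteq\pinf X$ of a point $x\in X$ is the union of the chambers $u\tau$, where $u\in U$ and $x\in uA$.
\end{definition}

By~\eqref{eq:gluing} we have $\Sh(ua)=uU_a\tau$.
Thus $\Sh(ua)\subseteq\Sh(ub)$ for $b\le a$, and $ut\Sh(a)=\Sh(uta)$ for $t\in T$.
Two points $x,y$ of a common cell can be written as $x=ua$ and $y=ub$ with $b-\one\le a$, so they satisfy
\begin{equation}\label{eq:neighbors}
\Sh(x-R\one)\subseteq\Sh(y-(R+1)\one)\qquad\text{for all }R\ge0.
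\end{equation}

\begin{lemma}\label{lem:sandwich}
There are $a_0,b_0\in A$ and a $(d-2)$-connected subcomplex $Z\subseteq\pinf X$ with $\Sh(a_0)\subseteq Z\subseteq\Sh(b_0)$.
Moreover, $Z$ contains the boundary of an apartment of $X$.
\end{lemma}

\begin{proof}
For each of the finitely many chambers $C$ of $\pinf A$, the map $G\to G/B$, $g\mapsto gC$, is continuous and open.
Hence
\[
O=\{g\in G\mid gC\in\Omega\text{ for every chamber }C\text{ of }\pinf A\}
\]
is a finite intersection of dense open sets, so it is open and non-empty.
Since $UO=O$, there is a $g\in O$ with $g\tau=\tau$.
Choose $a\in A$ with $gU_a\subseteq O$ and put
\[
Z=\bigcup_{u\in U_a}\pinf(guA).
\]
The chambers of $Z$ form the compact subset $\bigcup_C gU_aC$ of $\Omega$.
They therefore lie in $U_{b_0}\tau$ for some $b_0$.
They include the neighborhood $gU_a\tau$ of $g\tau=\tau$, which contains $U_{a_0}\tau$ for some $a_0$.

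It remains to check the connectivity of $Z$ when $d\ge2$.
All the apartments $\pinf(guA)$ contain the chamber $g\sigma$.
Fix an interior point $\zeta$ of this chamber.
In each of these apartments the antipode of $\zeta$ is interior to a chamber.
So every point of the skeleton $Z^{(d-2)}$ has distance less than $\pi$ from $\zeta$.
It is thus joined to $\zeta$ by a unique geodesic of the spherical building, and this geodesic lies in every apartment containing both points.
Sliding along these geodesics contracts $Z^{(d-2)}$ inside $Z$.
The homotopy is continuous because on each simplex it takes place in a single apartment.
By cellular approximation, $Z$ is $(d-2)$-connected.
\end{proof}

\begin{corollary}\label{cor:shadows}
There is a constant $c\ge0$ such that, for every $x\in X$, every map $\Sph^j\to\Sh(x)$ with $0\le j\le d-2$ is null-homotopic in $\Sh(x-c\one)$.
\end{corollary}

\begin{proof}
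The group $T$ acts cocompactly on $A$ by translations.
Hence there is a $c\ge0$ such that for every $a\in A$ some $t\in T$ satisfies $ta_0\le a$ and $a-c\one\le tb_0$.
For $x=ua$ this gives
\[
\Sh(x)\subseteq\Sh(uta_0)\subseteq utZ\subseteq\Sh(utb_0)\subseteq\Sh(x-c\one).\qedhere
\]
\end{proof}

\subsection{Pushing discs upwards}

\begin{lemma}\label{lem:growth}
Let $h$ be a positive height function.
There are $\varepsilon,L>0$ such that, for all $x,y\in X$, $\xi\in\Sh(y)$ and $R\ge0$,
\[
h\bigl([x,\xi)(R)\bigr)\ge h(x)+\varepsilon R-2L\dist(x,y).
\]
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $h$, and let $\varepsilon>0$ be the minimum of $h$ on the unit vectors $e\ge0$ of $A$.
Choose $u\in U$ and $a\in A$ with $y=ua$ and $\xi\in u\tau$.
Then $[y,\xi)(R)=u(a+Re)$ for such a unit vector $e$, so $h([y,\xi)(R))\ge h(y)+\varepsilon R$.
By~\eqref{eq:rays}, replacing $y$ by $x$ changes each side by at most $L\dist(x,y)$.
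\end{proof}

\begin{theorem}\label{thm:positive}
If $h$ is a positive height function, then $(X,h)$ is essentially $(d-2)$-connected.
\end{theorem}

\begin{proof}
Put $c_j=j(c+2)$, with $c$ as in Corollary~\ref{cor:shadows}.
By induction over the skeleta we construct a continuous map $f\colon X^{(d-1)}\to\pinf X$ with
\[
f(x)\in\Sh(x-c_j\one)\qquad\text{for all }x\in X^{(j)},\ 0\le j\le d-1.
\]
Send each vertex to any point of its shadow.
Now let $F$ be a $j$-cell with $1\le j\le d-1$, and fix $y\in F$.
By~\eqref{eq:neighbors}, $f$ maps the $(j-1)$-sphere $\partial F$ into $\Sh(y-(c_{j-1}+1)\one)$.
By Corollary~\ref{cor:shadows}, it extends to a map $F\to\Sh(y-(c_{j-1}+1+c)\one)$.
By~\eqref{eq:neighbors} again, this shadow lies in $\Sh(x-c_j\one)$ for every $x\in F$.
This completes the induction.

Define a homotopy $H_R\colon X^{(d-1)}\to X$, $R\ge0$, by $H_R(x)=[x,f(x))(R)$.
The map $H_0$ is the inclusion.
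Lemma~\ref{lem:growth}, applied with $y=x-c_{d-1}\one$, gives
\begin{equation}\label{eq:push}
h(H_R(x))\ge h(x)+\varepsilon R-K,\qquad\text{where }K=2Lc_{d-1}\|\one\|.
\end{equation}

Given $r\in\R$, put $r'=r-h(\one)$ and $s=r'-K$.
Consider a map $\varphi\colon\Sph^j\to X_{h\ge r}$ with $j\le d-2$.
The cells that meet $X_{h\ge r}$ form, together with their faces, a subcomplex contained in $X_{h\ge r'}$.
After cellular approximation in this subcomplex, $\varphi$ takes values in $X^{(j)}\cap X_{h\ge r'}$.
As $X$ is contractible, $\varphi$ extends to a map $\overline\varphi$ from the $(j+1)$-disc to $X^{(d-1)}$.
By~\eqref{eq:push}, the sphere $H_R\circ\varphi$ lies in $X_{h\ge s}$ for all $R\ge0$.
By~\eqref{eq:push} and compactness, so does the disc $H_R\circ\overline\varphi$ for large $R$.
Thus $\varphi$ is null-homotopic in $X_{h\ge s}$.
\end{proof}

\section{The negative direction in top dimension}\label{sec:negative}

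As in~\cite{LY17} and~\cite{Sch23}, the obstruction in the next dimension comes from an apartment at infinity all of whose chambers are opposite to $\sigma$.
Lemma~\ref{lem:sandwich} has already provided one.

\begin{theorem}\label{thm:negative}
If $h$ is a positive height function, then $(X,h)$ is not essentially $(d-1)$-connected.
\end{theorem}

\begin{proof}
Let $s\le0$.
By Lemma~\ref{lem:sandwich} there are an apartment $A'\subseteq X$ and a point $b\in A$ with $\pinf A'\subseteq\Sh(b)$.
Fix $x\in A'$.
After moving $A'$, $b$ and $x$ by an element of $T$, we may assume by~\eqref{eq:equivariance} that $h(x)<s$.

By Lemma~\ref{lem:growth}, the $(d-1)$-sphere of radius $R$ about $x$ in $A'$ lies in $X_{h\ge0}$ for large $R$.
This sphere is not null-homotopic in $A'\setminus\{x\}$.
By (X4), $A'\setminus\{x\}$ is a retract of $X\setminus\{x\}$.
Hence the sphere is not null-homotopic in $X_{h\ge s}\subseteq X\setminus\{x\}$.
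\end{proof}

\section{The geometric main result}\label{sec:geometric}

For $I\subseteq\Pi$, let $\Psi_I$ be the set of roots in the span of $I$.
We have the Levi decomposition $U=U_I\ltimes V$, where $U_I$ and $V$ are the products of the root subgroups for $\Psi^+\cap\Psi_I$ and for $\Psi^+\setminus\Psi_I$, respectively.
Let $\pi\colon U\to U_I$ be the projection and put $Y_I=U_IA\subseteq X$.
In particular, $Y_\emptyset=A$.

\begin{lemma}\label{lem:absorb}
Let $e\in A$ with $e\ge0$, and let $I=\{\alpha\in\Pi\mid\alpha(e)=0\}$.
If $M\subseteq X$ is compact, then $M-Re\subseteq Y_I$ for all large $R$.
\end{lemma}

\begin{proof}
We may assume that $M=uM'$ with $u\in U$ and $M'\subseteq A$ compact.
Write $u=\pi(u)w$ with $w\in V$.
Every $\beta\in\Psi^+\setminus\Psi_I$ satisfies $\beta(e)>0$.
So by (X2), $w$ fixes $M'-Re$ pointwise for large $R$, and then $M-Re=\pi(u)(M'-Re)$.
\end{proof}

For $I\ne\emptyset$, the derived groups of the Levi subgroups with roots $\Psi_I$ again fit into the setting of Section~\ref{sec:buildings}, with $I$ and $U_I$ in place of $\Pi$ and $U$.
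Let $X_I$ be the corresponding building.
It has dimension $|I|$, standard apartment $\R^I$, and a retraction $\rho_I\colon X_I\to\R^I$.

\begin{proposition}\label{prop:reduction}
Let $h=\sum_{\alpha\in I}\lambda_\alpha\,\alpha\circ\rho$ be a height function on $X$, and put $h_I=\sum_{\alpha\in I}\lambda_\alpha\,\alpha\circ\rho_I$.
Then $(X,h)$ is essentially $n$-connected if and only if $(X_I,h_I)$ is.
\end{proposition}

\begin{proof}
Let $e\in A$ have coordinates $0$ on $I$ and $1$ elsewhere.
The homotopy $x\mapsto x-Re$ preserves $h$.
So by Lemma~\ref{lem:absorb}, every sphere in $X_{h\ge r}$ is homotopic in $X_{h\ge r}$ to a sphere in $(Y_I)_{h\ge r}$.
Next, (X2), applied to an order in which the roots of $\Psi_I$ come first, shows that $\pi(U_a)\subseteq U_a$.
By~\eqref{eq:gluing}, the formula $ua\mapsto\pi(u)a$ therefore defines a retraction $X\to Y_I$, which is continuous and preserves $h$.
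Hence a sphere in $(Y_I)_{h\ge s}$ is null-homotopic in $X_{h\ge s}$ if and only if it is null-homotopic in $(Y_I)_{h\ge s}$.
Consequently $(X,h)$ is essentially $n$-connected if and only if $(Y_I,h)$ is.

Write $a=(a',a'')\in\R^I\times\R^{\Pi\setminus I}=A$.
By (X2), an element of $U_I$ fixes $a\in X$ if and only if it fixes $a'\in X_I$.
Thus, by~\eqref{eq:gluing} for both buildings,
\[
Y_I\to X_I\times\R^{\Pi\setminus I},\qquad ua\mapsto(ua',a'')\qquad(u\in U_I)
\]
is a well-defined bijection.
It maps each $uA$ homeomorphically onto $(u\R^I)\times\R^{\Pi\setminus I}$, so it is a homeomorphism.
It carries $(Y_I)_{h\ge r}$ to $(X_I)_{h_I\ge r}\times\R^{\Pi\setminus I}$ for every $r$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:geometric}
Let $h=\sum_{\alpha\in\Pi}\lambda_\alpha\,\alpha\circ\rho$ be a height function on $X$.
\begin{enumerate}
\item If some $\lambda_\alpha$ is negative, then every $X_{h\ge r}$ is $n$-connected for all $n$.
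\item If no $\lambda_\alpha$ is negative and exactly $m$ of them are positive, then $(X,h)$ is essentially $(m-2)$-connected but not essentially $(m-1)$-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case there is an $e\in A$ with $h(e)\le0$ all of whose coordinates are positive.
The homotopy $x\mapsto x-Re$ does not decrease $h$.
By Lemma~\ref{lem:absorb}, it moves every sphere in $X_{h\ge r}$ into the convex set $A_{h\ge r}$, where the sphere can be contracted.

In the second case let $I=\{\alpha\in\Pi\mid\lambda_\alpha>0\}$.
Then $h_I$ is a positive height function on the $m$-dimensional building $X_I$.
Apply Theorems~\ref{thm:positive} and~\ref{thm:negative} to $(X_I,h_I)$, and use Proposition~\ref{prop:reduction}.
\end{proof}

\section{$\Sigma$-invariants of $S$-arithmetic Borel groups}\label{sec:final}

We return to the group $\Gamma=\mathcal{B}(\OS)$ of the introduction.
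Its structure is as follows, where $\alpha^\vee(z)$ denotes Steinberg's $h_\alpha(z)$.

\begin{Citation}[{\cite[Lemma~49]{Ste68}}]\label{cit:steinberg}
For every finite set of primes $S$ we have $\mathcal{B}(\OS)=\mathcal{U}(\OS)\rtimes\mathcal{T}(\OS)$.
The group $\mathcal{U}(\OS)$ consists of the products $\prod_{\beta\in\Phi^+}x_\beta(z_\beta)$ with $z_\beta\in\OS$, and $\mathcal{T}(\OS)$ consists of the products $\prod_{\alpha\in\Delta}\alpha^\vee(z_\alpha)$ with $z_\alpha\in\OS^\times$.
\end{Citation}

In particular, $\mathcal{U}(\Z)$ is finitely generated and nilpotent.
Recall that all subgroups of a finitely generated virtually nilpotent group are of type $F_\infty$.
If $S=\emptyset$, then $\Gamma$ is such a group, and Theorems~\ref{thm:subgroups} and~\ref{thm:main} follow at once, the latter from Citation~\ref{cit:renz} with $H=[\Gamma,\Gamma]$.

So let $S\ne\emptyset$.
We apply Section~\ref{sec:buildings} to the groups $G_p$ of $\Q_p$-points of the split semisimple group underlying $\mathcal{G}$.
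Then $\Pi=\Delta\times S$, and $\Gamma$ acts on $X$ through its diagonal embedding in $B$.
The following routine facts also appear in~\cite{Sch23}.

\begin{lemma}\label{lem:action}
The $\chi_{\alpha,p}$ form a basis of $\Hom(\Gamma,\R)$.
The action of $\Gamma$ on $X$ is cocompact, and the stabilizer of each cell fixes it pointwise and is of type $F_\infty$.
\end{lemma}

\begin{proof}
By (X2), an element $t\in\mathcal{T}(\OS)$ translates $A=\R^{\Delta\times S}$ by the vector $(\chi_{\alpha,p}(t))_{\alpha,p}$.
The abelian group $\mathcal{T}(\OS)$ is generated by a finite group and the $d$ elements $\alpha^\vee(p)$ with $(\alpha,p)\in\Delta\times S$.
The translation vectors of these elements form a basis of $A$, since the Cartan matrix is invertible.
So $\mathcal{T}(\OS)$ acts on $A$ cocompactly and with finite kernel, and the $\chi_{\alpha,p}$ restrict to a basis of $\Hom(\mathcal{T}(\OS),\R)$.
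For $\beta\in\Phi^+$, $z\in\OS$ and $p\in S$, the element $\beta^\vee(p)\in\Gamma$ conjugates $x_\beta(z)$ to $x_\beta(z)^{p^2}$.
Hence every character of $\Gamma$ vanishes on $\mathcal{U}(\OS)$, which proves the first assertion.

Since $\OS$ is dense in $\prod_{p\in S}\Q_p$, the group $\mathcal{U}(\OS)$ is dense in $U$.
The stabilizers $U_a$ are open, so $X=UA=\mathcal{U}(\OS)A$.
Therefore $\Gamma$ acts cocompactly.

If $\gamma=ut\in\Gamma$ stabilizes a cell $F$, then by~\eqref{eq:equivariance} the translation $t$ stabilizes the bounded set $\rho(F)$, so $t$ acts trivially on $A$.
Thus $\rho\circ\gamma=\rho$.
As $\rho$ is injective on $F$, the element $\gamma$ fixes $F$ pointwise.
Only finitely many $t\in\mathcal{T}(\OS)$ act trivially on $A$.
So the stabilizer of the vertex $0\in A$ contains $\mathcal{U}(\OS)\cap U_0=\mathcal{U}(\Z)$ with finite index.
Since $X$ is connected and locally finite, all cell stabilizers are commensurable.
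They are therefore finitely generated and virtually nilpotent, and so of type $F_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\chi\ne0$ be a character of $\Gamma$ and let $k\in\N$.
By Lemma~\ref{lem:action}, we can write $\chi=\sum\lambda_{\alpha,p}\chi_{\alpha,p}$ with unique coefficients.
Let $h$ be the height function on $X$ with the same coefficients.
By~\eqref{eq:equivariance}, we have $h(\gamma x)=h(x)+\chi(\gamma)$ for all $\gamma\in\Gamma$ and $x\in X$.
Lemma~\ref{lem:action} and Citation~\ref{cit:criterion} show that $[\chi]\notin\Sigma^k(\Gamma)$ if and only if $(X,h)$ is not essentially $(k-1)$-connected.
By Theorem~\ref{thm:geometric}, this happens if and only if no coefficient is negative and at most $k$ are positive, that is, if and only if $\chi\in C^{(k)}$.
Intersecting over all $k$ gives the case $k=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
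The group $\Gamma$ is of type $F_\infty$ by Lemma~\ref{lem:action} and Citation~\ref{cit:criterion}, and we have $[\Gamma,\Gamma]\le\mathcal{U}(\OS)\le H$.
So the claim follows from Theorem~\ref{thm:main} and Citation~\ref{cit:renz}.
\end{proof}

\begin{thebibliography}{BW11x}

\bibitem[AB87]{AB87}
H.~Abels and K.~S. Brown, \emph{Finiteness properties of solvable $S$-arithmetic groups: an example}, J. Pure Appl. Algebra \textbf{44} (1987), 77--83.

\bibitem[Abr96]{Abr96}
P.~Abramenko, \emph{Twin buildings and applications to $S$-arithmetic groups}, Lecture Notes in Math. 1641, Springer, 1996.

\bibitem[AB08]{AB08}
P.~Abramenko and K.~S. Brown, \emph{Buildings: theory and applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem[Bie80]{Bie80}
R.~Bieri, \emph{A connection between the integral homology and the centre of a rational linear group}, Math. Z. \textbf{170} (1980), 263--266.

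\bibitem[BG03]{BG03}
R.~Bieri and R.~Geoghegan, \emph{Connectivity properties of group actions on non-positively curved spaces}, Mem. Amer. Math. Soc. \textbf{161} (2003), no.~765.

\bibitem[BR88]{BR88}
R.~Bieri and B.~Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. \textbf{63} (1988), 464--497.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Bro87]{Bro87}
K.~S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem[BT72]{BT72}
F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{41} (1972), 5--251.

\bibitem[Bux04]{Bux04}
K.-U. Bux, \emph{Finiteness properties of soluble arithmetic groups over global function fields}, Geom. Topol. \textbf{8} (2004), 611--644.

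\bibitem[BW11]{BW11}
K.-U. Bux and K.~Wortman, \emph{Connectivity properties of horospheres in Euclidean buildings and applications to finiteness properties of discrete groups}, Invent. Math. \textbf{185} (2011), 395--419.

\bibitem[K\"oh26]{Koe26}
R.~K\"ohl, \emph{Filling functions of $S$-arithmetic groups over global fields: the Bux--Wortman conjecture}, preprint, 2026, arXiv:2612.48275.

\bibitem[LY17]{LY17}
E.~Leuzinger and R.~Young, \emph{The distortion dimension of $\Q$-rank $1$ lattices}, Geom. Dedicata \textbf{187} (2017), 69--87. Section numbers refer to arXiv:1509.09224.

\bibitem[Ren88]{Ren88}
B.~Renz, \emph{Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen}, Dissertation, Universit\"at Frankfurt am Main, 1988.

\bibitem[Sch23]{Sch23}
E.~Schesler, \emph{The $\Sigma$-invariants of $S$-arithmetic subgroups of Borel groups}, Trans. Amer. Math. Soc. \textbf{376} (2023), 4173--4237, arXiv:2203.10132.

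\bibitem[Ste68]{Ste68}
R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem[Tit79]{Tit79}
J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part~1, Amer. Math. Soc., 1979, 29--69.

\bibitem[You14]{You14}
R.~Young, \emph{Lipschitz connectivity and filling invariants in solvable groups and buildings}, Geom. Topol. \textbf{18} (2014), 2375--2417, arXiv:1303.1162.

\end{thebibliography}

\end{document}
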